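\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Bt}{\widetilde{\mathcal B}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Jj}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\Ll}{\mathcal L^1}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\bb}{\mathrm b}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\bew}{\noindent{\bf Proof:} }
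\newcommand{\eb}{\hfill$\Box$\medskip}

\title{Boundary maps and higher traces for crossed products with $\RR$:\\
duality without invariance or growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kellendonk and Schulz-Baldes constructed a map on higher traces which is dual to the boundary maps of the Wiener-Hopf extension. Their theorem requires an invariant higher trace obeying a bound uniform in time, and it yields a higher trace on the $L^1$-crossed product. We prove the duality without invariance and without any growth condition. We then decide whether the dual can always be realised by a higher trace on the $C^*$-crossed product. It can for invariant $1$-traces. It cannot for invariant $2$-traces, even if all cocycles on all dense subalgebras are admitted. Degree three fails for a flow on a compact space which obeys the uniform bound, and without that bound all degrees can fail.
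\end{abstract}

\section{Motivation and main results}

Many topological invariants of solids are pairings of $K$-theory with higher traces, that is, with densely defined cyclic cocycles obeying an estimate due to Connes \cite{C86}. Up to stabilisation, the bulk observables form a crossed product of the edge observables with $\RR$. The equality of bulk and edge Hall conductivities then becomes an instance of a duality for such crossed products \cite{KS}. This article examines how far that duality extends.

\medskip

Let $\alpha$ be an $\RR$-action on a $C^*$-algebra $B$, and put $A=B\rtimes_\alpha\RR$. The Wiener-Hopf extension is
\begin{equation}\label{WH}
0\longrightarrow \K\otimes B\longrightarrow
C_0(\RR\cup\{+\infty\},B)\rtimes_{\tau\otimes\alpha}\RR
\stackrel{\ev}{\longrightarrow} A\longrightarrow 0\;,
\end{equation}
where $\tau$ is translation. Its boundary maps $\partial_i:K_i(A)\to K_{i+1}(B)$ are isomorphisms \cite{C81,Rie}. A cyclic $n$-cocycle $\eta(a_0,\dots,a_n)=\int_\eta a_0da_1\cdots da_n$ on a dense subalgebra $\Bb\subset B$ is an \emph{$n$-trace} if
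\begin{equation}\label{mass}
p(a_1,\dots,a_n)=\sup\Big\{\Big|\int_\eta X_1da_1\cdots X_nda_n\Big|\;:\;X_j\in\Bb^+,\ \|X_j\|\le1\Big\}
\end{equation}
is finite for all $a_j\in\Bb$. One looks for a cocycle $\#_\alpha\eta$ over the crossed product such that
\begin{equation}\label{dual}
\pair{\#_\alpha\eta}{x}=-\frac1{2\pi}\pair{\eta}{\partial_i x}\;,\qquad x\in K_i(A)\;,\quad i\equiv n+1 \bmod 2\;.
\end{equation}
We take $n\ge1$ throughout; the case of ordinary traces goes back to \cite{C81}.

Elliott, Natsume and Nest \cite{ENN} solved this problem for Schwartz crossed products of Fr\'echet algebras by smooth actions of polynomial growth. Schulz-Baldes and Stoiber \cite[Chapter 4]{SS} transferred their argument to $C^*$-algebras with suitable spectrally invariant subalgebras. For general higher traces there is the theorem of Kellendonk and Schulz-Baldes \cite{KS}. It assumes that $\eta$ is the character of an $\alpha$-invariant cycle and that
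\begin{equation}\label{unif}
\sup_{t_1,\dots,t_n\in\RR}p(\alpha_{t_1}a_1,\dots,\alpha_{t_n}a_n)<\infty\;,\qquad a_j\in\Bb\;.
\end{equation}
It concludes that an explicit cocycle $\#_\alpha\eta$ is an $(n+1)$-trace on $L^1(\RR,B,\alpha)$ and satisfies (\ref{dual}). Condition (\ref{unif}) is restrictive. It fails for the fundamental class of a torus under the shear $(\theta_1,\theta_2)\mapsto(\theta_1+t\sin\theta_2,\theta_2)$, as one sees by taking $a_1=a_2=e^{\imath\theta_1}$.

\medskip

Our first result removes both hypotheses. We ask only that the supremum in (\ref{unif}) be finite over compact sets of times, so that the integrals defining $\#_\alpha\eta$ make sense. This can always be arranged if $\Bb$ is stable under smoothing along the flow (Proposition~\ref{auto}). The cocycle $\#_\alpha\eta$ is then defined on an algebra of compactly supported functions. \emph{Every class in $K_*(A)$ has a representative over this algebra, and every such representative satisfies (\ref{dual})} (Theorems~\ref{reps} and \ref{main}). In the odd case the representatives have trace class coefficients, and this cannot be avoided. The theorem of \cite{KS} is contained in the case $c=0$ of Corollary~\ref{weighted}.

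\medskip

The map of \cite{KS} starts from a higher trace on a $C^*$-algebra and ends with one on an $L^1$-algebra. One would like it to end with a higher trace on $A$ itself. Call a higher trace $\zeta$ on $A$ \emph{dual to $\eta$} if it satisfies (\ref{dual}) in place of $\#_\alpha\eta$. Its domain may be any dense subalgebra of $A$. Our second result has three parts.
\begin{enumerate}
\item For every invariant $1$-trace, $\#_\alpha\eta$ is a dual $2$-trace on $A$ (Theorem~\ref{one}).
\item There is a flow on a compact metrisable space and a $2$-trace satisfying all hypotheses of \cite{KS} which has no dual $3$-trace on $A$ (Theorem~\ref{three}).
\item There are invariant $2$-traces, of arbitrarily small exponential growth, which have no dual higher trace on $A$ of any degree. If domains are required to be $*$-algebras, every rate of growth which is not polynomially bounded admits such an example (Theorem~\ref{all}).
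\end{enumerate}
We do not decide whether polynomial growth, or even (\ref{unif}), always gives a dual higher trace on $A$ of some degree larger than $n+1$. The corresponding existence problem for finitely summable Fredholm modules is studied in \cite{Pus,GM,DGL}.

\medskip

Sections~\ref{prel} to \ref{pairings} prove the duality. The transgression argument used there is in the spirit of Nistor's treatment of boundary maps \cite{Nis}. The use of trace class coefficients to make topological $K$-theory algebraic is taken from Cuntz, Corti\~nas and Thom \cite{CuT,CT}; the appendix gives the explicit version that we need. Section~\ref{cstar} treats the $C^*$-crossed product.

\section{$C^*$-algebraic and $K$-theoretic preliminaries}\label{prel}

\subsection{Crossed products as algebras of kernels}

A function $f\in C_c(\RR,B)\subset A$ acts on the Hilbert module $L^2(\RR)\otimes B$ through the kernel
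$$\kappa_f(x,y)=\alpha_{-x}(f(x-y))\;,$$
and this represents $A$ faithfully. We use the convention $(\tau_tg)(s)=g(s+t)$; the opposite one changes the sign of $\partial_i$. An element $F$ of the middle algebra of (\ref{WH}) then has the kernel $\alpha_{-x}(F(x-y)(-x))$. Fix a continuous function $\chi$ which equals $1$ near $-\infty$ and $0$ near $+\infty$. The middle algebra is the closed span of $\K\otimes B$ and the kernels $\chi(x)\kappa_f(x,y)$, and $\ev$ maps the latter to $f$.

\subsection{Polynomial formulas for boundary maps}\label{poly}

We write $B^+$ for $B$ with a unit adjoined and $\Ll$ for the trace class. Tensor products with $\Ll$ are algebraic. The following lemma is proved in the appendix.

\begin{lem}\label{loop}
There is a polynomial $v\in1+\Ll[t]$, with inverse in $1+\Ll[t]$, such that $v(0)=v(1)=1$ and $\Tr(v^{-1}\dot v)=2\pi\imath$.
\end{lem}

Consider an extension of $C^*$-algebras with ideal $J$. Let $u$ be invertible over the quotient, and let $a,a'$ be lifts of $u,u^{-1}$. Then
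\begin{equation}\label{lift}
w=\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-a'&1\end{pmatrix}
\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\end{equation}
lifts $\diag(u,u^{-1})$, and $\partial_1[u]=[w\diag(1,0)w^{-1}]-[\diag(1,0)]$.

Next let $e$ be an idempotent matrix over the unitalised quotient, with scalar part $e_0$, and let $\tilde e$ be any lift. Then
\begin{equation}\label{exp}
\partial_0([e]-[e_0])=[v(\tilde e)]\in K_1(\K\otimes J)\;.
\end{equation}
Indeed, $v^{\pm1}-1$ are divisible by $t^2-t$, so $v(\tilde e)$ is invertible in $1+\K\otimes M_r(J)$. It depends continuously on $\tilde e$. Hence we may deform $e$ to a projection and $\tilde e$ to a positive contraction. On $[0,1]$ the loop $v$ has winding number one, so it is homotopic to $1+(e^{2\pi\imath t}-1)P$ with $P$ a projection of rank one. This turns $v(\tilde e)$ into the usual representative $e^{2\pi\imath\tilde e}$.

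\section{Higher traces on Banach algebras}

\subsection{Pairings and the closure of a higher trace}

Let $\eta$ be an $n$-trace on a Banach algebra $B$ with domain $\Bb$. Here $\int_\eta$ is the closed graded trace defined by $\eta$ on the universal forms over $\Bb^+$, with $d1=0$. We extend cyclic cochains to unitalisations by letting them vanish whenever an argument is the adjoined unit. We extend them to matrices and to trace class coefficients by tensoring with $\Tr$. Both operations commute with the Hochschild coboundary $\bb$ and are suppressed in the notation. The pairings with idempotents and invertibles are
\begin{equation}\label{pairing}
\pair\eta e=c_{2k}\,\eta(e,\dots,e)\;,\qquad
\pair\eta u=c_{2k+1}\,\eta(u^{-1},u,\dots,u^{-1},u)\;,
\end{equation}
for $n=2k$ and $n=2k+1$ respectively. The constants are those of \cite{KS}:
$$c_{2k}=\frac1{(2\pi\imath)^k\,k!}\;,\qquad c_{2k+1}=\frac{k!}{(2\pi\imath)^{k+1}(2k+1)!}\;.$$
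By Connes' theorem \cite{C86}, $\eta$ extends by continuity to a subalgebra which is closed under holomorphic functional calculus, and (\ref{pairing}) then defines a homomorphism $K_n(B)\to\CC$. We need a quantitative form of this extension.

For $F\subset\Bb$ let $p(F)$ be the supremum of $p$ on $F^n$. For $a\in M_r(\Bb^+)$ and $b\in M_r(B^+)$ put
$$\ell_F(a)=\inf\Big\{\sum_i\|X_i\|\|Y_i\|\;:\;da=\sum_iX_i\,df_i\,Y_i\Big\}\;,\qquad
L_F(b)=\sup_{\epsilon>0}\ \inf_{\|a-b\|<\epsilon}\ell_F(a)\;.$$
The sums are finite, $f_i\in F$ and $X_i,Y_i\in M_r(\Bb^+)$. Matrices carry the $C^*$-norm if $B$ is a $C^*$-algebra, and otherwise the maximal row sum norm. Both $\ell_F$ and $L_F$ are seminorms with values in $[0,\infty]$ which obey the Leibniz inequality, and $L_F$ is lower semicontinuous. If $M_r(\Bb^+)$ is inverse closed, the identity $d(a^{-1})=-a^{-1}da\,a^{-1}$ gives
\begin{equation}\label{inv}
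L_F(b^{-1})\le\|b^{-1}\|^2L_F(b)\;.
\end{equation}

Let $\mathfrak F$ be an upward directed family of subsets which covers $\Bb$, with $p(F)<\infty$ for all $F\in\mathfrak F$. Call a subset of $M_r(B^+)$ \emph{controlled} if the norm and some $L_F$, $F\in\mathfrak F$, are bounded on it. Finite unions, products and closed absolutely convex hulls of controlled sets are controlled. In particular the union $\Bt$ of the controlled subsets of $B$ is an algebra. If $\mathfrak F$ consists of the finite sets, we call $\Bt$ the \emph{closed domain} of $\eta$.

\begin{lem}\label{closure}
{\rm(a)} $\eta$ extends to an $n$-trace with domain $\Bt$ which is norm continuous on controlled sets. For $F\in\mathfrak F$ and $b_j\in M_r(\Bt^+)$ with $L_F(b_j)<\infty$,
\begin{equation}\label{basic}
p(b_1,\dots,b_n)\le r^n\,p(F)\,L_F(b_1)\cdots L_F(b_n)\;.
\end{equation}
{\rm(b)} The inverses of a compact controlled set of invertibles form a controlled set. Hence $M_r(\Bt^+)$ is closed under holomorphic functional calculus.
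\end{lem}

\bew (a) Over $\Bb$, and with $\ell_F$ in place of $L_F$, inequality (\ref{basic}) follows by inserting decompositions of the $db_j$ and expanding the matrix trace into $r^n$ terms. By cyclicity,
$$|\eta(a_0,\dots,a_n)|\le p(F)\,\|a_j\|\prod_{i\ne j}\ell_F(a_i)\qquad\mbox{for each }j\;.$$
Thus $\eta$ is Lipschitz for the norm on sets where $\ell_F$ is bounded, and it extends to their closures. The extensions are compatible because $\mathfrak F$ is directed. The cocycle identities and the expression in (\ref{mass}) involve finitely many values of $\eta$ on products, so they pass to the limit. The same holds for (\ref{basic}).

(b) Given an invertible $b_0$, choose $c\in M_r(\Bb^+)$ with $\|1-b_0c\|<1/2$. For invertible $b$ near $b_0$ one has $b^{-1}=c\sum_j(1-bc)^j$ and $L_F((1-bc)^j)\le j2^{1-j}L_F(bc)$. Take $F$ to contain the entries of $c$, and use semicontinuity and compactness. The last claim follows from Cauchy's formula. \eb

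The functional $\pair\eta\cdot$ on $K_n(B)$ does not depend on $\mathfrak F$, and it does not change if $\eta$ is restricted to a smaller dense subalgebra. In both cases one compares extensions which agree on a closed domain, and this domain already carries all of $K$-theory.

\subsection{Locally bounded higher traces}

From now on $B$ is a $C^*$-algebra with an $\RR$-action $\alpha$.

\begin{defn}
An $n$-trace $\eta$ is \emph{locally bounded} if its domain $\Bb$ is $\alpha$-invariant and $p(\alpha_{t_1}a_1,\dots,\alpha_{t_n}a_n)$ is bounded on compact subsets of $\RR^n$ for all $a_j\in\Bb$. It is \emph{invariant} if $\Bb$ is $\alpha$-invariant and $\eta\circ\alpha_t=\eta$ for all $t$.
\end{defn}

Invariant $1$-traces are locally bounded, because $p(\alpha_ta)=p(a)$. In general, local boundedness follows from a condition which involves no estimate. For $g\in C_c^\infty(\RR)$ write $\alpha_g(a)=\int g(t)\alpha_t(a)\,dt$.

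\begin{prop}\label{auto}
Suppose that the domain of an $n$-trace is stable under all $\alpha_g$. Then its restriction to the dense subalgebra generated by the $\alpha_g(a)$, $a\in\Bb$, is locally bounded.
\end{prop}

\bew For an $(n-1)$-form $\omega$, the map $a\mapsto\int_\eta da\,\omega=-\int_\eta a\,d\omega$ is norm continuous by (\ref{mass}). Fix the $a_j$ and a compact interval $I$. The multilinear forms
$$(g_1,\dots,g_n)\mapsto\int_\eta X_1\,d\alpha_{g_1}(a_1)\cdots X_n\,d\alpha_{g_n}(a_n)\;,\qquad\|X_j\|\le1\;,$$
are therefore separately continuous on the Fr\'echet space of test functions supported in $I$. They are pointwise bounded by (\ref{mass}), hence equicontinuous by the uniform boundedness principle. Since $\alpha_t\alpha_g=\alpha_{g(\cdot-t)}$, this proves the bound on generators. The Leibniz rule extends it to products. \eb

\subsection{Cyclic cocycles for the crossed product}

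Let $\eta$ be locally bounded. We form $\Bt$ with the family of sets $\bigcup_{|t|\le T}\alpha_t(F_0)$, where $F_0\subset\Bb$ is finite and $T<\infty$. Since $L_{\alpha_tF}(\alpha_tb)=L_F(b)$, the orbit of a controlled set over a bounded time interval is controlled.

Call a $B$-valued function of real variables \emph{regular} if it is norm continuous and maps compact sets to controlled sets. Call it \emph{smooth} if all its partial derivatives exist in norm and are regular. Integrals of regular functions over compact boxes lie in $\Bt$, and they commute with $\eta$ by Lemma~\ref{closure} applied to Riemann sums. We use the following algebras.
\begin{itemize}
\item $\Aa$ consists of the regular $f\in C_c(\RR,B)$, and $\Aa^\infty$ of those with $\kappa_f$ smooth. Both are dense subalgebras of $A$.
\item $\Tt$ consists of the regular kernels $\kappa(x,y)$ which vanish for large $|x-y|$ and for large $x$, and which agree with some $\kappa_f$, $f\in\Aa$, for large $-x$.
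\item $\Jj\subset\Tt$ is the ideal of compactly supported kernels.
\end{itemize}
They form an exact sequence $0\to\Jj\to\Tt\stackrel{\ev}\to\Aa\to0$ inside (\ref{WH}).

\begin{defn}
For $f_0,\dots,f_{n+1}\in\Aa$ put $a_j=\kappa_{f_j}(x_j,x_{j+1})$, where $x_{n+2}=x_0$, and define
\begin{equation}\label{sharp}
\#_\alpha\eta(f_0,\dots,f_{n+1})=\imath\sum_{j=1}^{n+1}(-1)^j\int_{\RR^{n+2}}\big(\chi(x_{j+1})-\chi(x_j)\big)\,w_j\,dx\;,
\end{equation}
where $w_j=\int_\eta a_0\,da_1\cdots da_{j-1}\,a_j\,da_{j+1}\cdots da_{n+1}$.
\end{defn}

The integrand is continuous and compactly supported. If $\eta$ is invariant, $w_j$ is unchanged by a common translation of the variables. Integrating over this translation replaces $\chi(x_{j+1})-\chi(x_j)$ by $x_j-x_{j+1}$. Thus (\ref{sharp}) reduces to the cocycle of \cite{KS},
\begin{equation}\label{KSformula}
\sum_{j=1}^{n+1}(-1)^j\int_\eta\big(f_0\,df_1\cdots\nabla f_j\cdots df_{n+1}\big)(0)\;,\qquad\nabla f(t)=\imath tf(t)\;.
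\end{equation}

For $\kappa_0,\dots,\kappa_n\in\Tt$ with $f_j=\ev\kappa_j$, put $\bar\chi=\frac1{n+1}\sum_{j=0}^n\chi(x_j)$ and
\begin{align*}
\psi(\kappa_0,\dots,\kappa_n)=\int_{\RR^{n+1}}\Big[&\eta\big(\kappa_0(x_0,x_1),\dots,\kappa_n(x_n,x_0)\big)\\
&-\bar\chi\;\eta\big(\kappa_{f_0}(x_0,x_1),\dots,\kappa_{f_n}(x_n,x_0)\big)\Big]dx\;.
\end{align*}
This integrand is also compactly supported, and $\psi$ is a cyclic cochain on $\Tt$.

\begin{prop}\label{stokes}
One has $\bb\psi=-\frac{\imath}{n+1}\,\ev^*\#_\alpha\eta$. In particular $\#_\alpha\eta$ is a cyclic cocycle on $\Aa$, and the restriction $\eta^e$ of $\psi$ is a cyclic cocycle on $\Jj$.
\end{prop}

\bew Write $0=\bb\eta(a_0,\dots,a_{n+1})=\sum_{j=0}^{n+1}(-1)^j\eta_j$, where $\eta_j$ is the term containing $a_ja_{j+1}$, with indices modulo $n+2$. In the $j$-th term of $\bb\psi$, the average $\bar\chi$ runs over all of $x_0,\dots,x_{n+1}$ except $x_{j+1}$. Using $\bb\eta=0$ pointwise, both for the $\kappa_j$ and for the $\kappa_{f_j}$, we are left with
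$$\bb\psi(\kappa_0,\dots,\kappa_{n+1})=\frac1{n+1}\int\sum_{j=0}^{n+1}(-1)^j\chi(x_{j+1})\,\eta_j\,dx\;.$$
The Leibniz rule gives $\eta_j=w_j+w_{j+1}$, with $w_0=w_{n+2}=0$. Collecting the coefficients of $w_j$ proves the formula. The last assertion follows because $\ev$ is surjective with kernel $\Jj$. \eb

\section{Pairings between $K$-theory and higher traces}\label{pairings}

\subsection{Compactly supported representatives}

The algebra $\Aa$ is not closed under holomorphic functional calculus. It nevertheless carries all of $K$-theory.

\begin{thm}\label{reps}
Let $\eta$ be locally bounded. Every class in $K_0(A)$ has the form $[e]-[e_0]$, with $e$ an idempotent matrix over $(\Aa^\infty)^+$ and $e_0$ its scalar part. Every class in $K_1(A)$ has the form $[u]$ with $u^{\pm1}\in1+\Ll\otimes\Aa^\infty$.
\end{thm}

\bew Let $\Bb^\infty$ consist of the $b\in\Bt$ for which $t\mapsto\alpha_tb$ is smooth. It contains all $\alpha_g(a)$ with $a\in\Bb$, so it is dense. Differentiate Cauchy's formula and apply Lemma~\ref{closure}(b). This shows that the matrix algebras over $(\Bb^\infty)^+$ are closed under holomorphic functional calculus. Hence every class in $K_*(B)$ has a representative over $\Bb^\infty$.

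Let $U_t=e^{\imath tD}$ be the multipliers of $A$ which implement $\alpha$. Choose a real even $\varphi\in C_c^\infty(\RR)$ with $\varphi(0)=1$, and set
$$G=g(D)\;,\qquad g(\lambda)=\frac12+\frac1{2\pi\imath}\int\varphi(t)\,\frac{e^{\imath t\lambda}-1}t\,dt\;.$$
The function $g$ is real, $g(-\infty)=0$ and $g(+\infty)=1$. The map $b\mapsto Gb$ is the Busby invariant of an extension with ideal $A$ and quotient $B$. Up to sign, the boundary maps of this extension are the Connes-Thom isomorphisms $K_*(B)\to K_{*+1}(A)$; see \cite{FS}, \cite[\S19.3]{Bla} or \cite[Chapter 4]{SS}.

A difference quotient of a smooth function is an average of its derivative, so it is smooth. It follows that $G$ multiplies $\Aa^\infty$ into itself on both sides. It also follows that, for $b\in\Bb^\infty$, the commutator $[G,b]$ lies in $\Aa^\infty$, since it is the function $\varphi(t)(\alpha_tb-b)/(2\pi\imath t)$. Finally $g^2-g$ is a Schwartz function with compactly supported Fourier transform, so $(G^2-G)b\in\Aa^\infty$. Thus $\Aa^\infty+G\Bb^\infty$ is an algebra with ideal $\Aa^\infty$, and $b\mapsto Gb$ is multiplicative modulo this ideal.

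Lift matrices over $(\Bb^\infty)^+$ entrywise by $\lambda+b\mapsto\lambda+Gb$ and apply the formulas of Section~\ref{poly}. They are polynomial in the lifts, so the resulting representatives lie over $\Aa^\infty$. In (\ref{exp}) we identify $\Ll\otimes M_r(\CC)$ with $\Ll$. \eb

Finite matrices do not suffice for $K_1$. Take $B=\CC$ and an invertible element of $1+M_r(C_c(\RR))$. The determinant of its Fourier transform is entire, of exponential type and without zeros, and it tends to $1$ along $\RR$. It is therefore constant, whereas $K_1(A)=\Z$.

\subsection{The duality equation}

\begin{lem}\label{edge}
Let $y$ be an idempotent or invertible matrix over $(\Ll\otimes\Jj)^+$, according to the parity of $n$. Then $\pair{\eta^e}y=\pair\eta{[y]}$, where $[y]\in K_n(\K\otimes\K\otimes B)=K_n(B)$ is its class with the scalar part removed.
\end{lem}

\bew The kernels in $y$ are supported in $I^2$ for some compact interval $I$. Consider the Banach algebra $E=C(I^2,\K\otimes B)$ under composition of kernels. It is dense in $\bar E=\K(L^2(I))\otimes\K\otimes B$. It is inverse closed there, as are its matrix algebras, because $E\bar E^+E\subset E$ and $(1-\kappa)^{-1}=1+\kappa+\kappa(1-\kappa)^{-1}\kappa$. Let $P$ be a projection of rank one, and let $\iota:B\to E$ send $b$ to the constant kernel $P\otimes b/|I|$. It follows that $\iota$ induces an isomorphism in $K$-theory.

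Let $\Jj_I$ be the algebra of regular kernels on $I^2$. The formula for $\eta^e$ defines an $n$-trace on $C(I^2,B)$ with domain $\Jj_I$, by (\ref{basic}) applied under the integral. Its tensor product with $\Tr$ is an $n$-trace on $E$ with domain $\Ll\otimes\Jj_I$. Indeed, expanding the $T_j\in\Ll$ in operators of rank one gives
$$p(T_1\otimes\kappa_1,\dots,T_n\otimes\kappa_n)\le\|T_1\|_1\cdots\|T_n\|_1\;p(\kappa_1,\dots,\kappa_n)\;.$$
So $\pair{\eta^e}y$ depends only on the class of $y$ in $K_n(E)$. The claim follows from $\iota^*\eta^e=\eta$ on $\Bt$. \eb

\begin{thm}\label{main}
Let $\eta$ be a locally bounded $n$-trace on $B$, not necessarily invariant. Let $x$ be an idempotent matrix over $\Aa^+$ if $n$ is odd, or an invertible with $x^{\pm1}\in1+\Ll\otimes\Aa$ if $n$ is even. Then
$$\pair{\#_\alpha\eta}x=-\frac1{2\pi}\pair\eta{\partial_i[x]}\;.$$
Hence, by Theorem~\ref{reps}, the formulas (\ref{pairing}) for $\#_\alpha\eta$ define a homomorphism on all of $K_{n+1}(A)$, and it satisfies (\ref{dual}).
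\end{thm}

\bew Let first $n=2k+1$ and $x=e$. Choose a lift $\tilde e$ over $\Tt^+$, and put $u=u_t=v(t\tilde e)$ and $h=u^{-1}\dot u$. The inner terms of $\bb\psi(h,u^{-1},u,\dots,u^{-1},u)$ contain the argument $1$ and vanish. By cyclicity,
\begin{align*}
\frac d{dt}\psi(u^{-1},u,\dots,u^{-1},u)
&=-(k+1)\big[\psi(hu^{-1},u,\dots,u)+\psi(uh,u^{-1},\dots,u^{-1})\big]\\
&=-(k+1)\,\bb\psi(h,u^{-1},u,\dots,u^{-1},u)\;.
\end{align*}
Now $\ev u_t=1+(v(t)-1)\otimes e$. By Proposition~\ref{stokes} the derivative equals
$$\frac\imath2\,\Tr\big(v^{-1}\dot v\,(2-v-v^{-1})^{k+1}\big)\;\#_\alpha\eta(e,\dots,e)\;.$$
The integral $\int_0^1\Tr(v^{j-1}\dot v)\,dt$ is $2\pi\imath$ for $j=0$ and zero for all other integers $j$. The constant term of $(2-z-z^{-1})^{k+1}$ is $\binom{2k+2}{k+1}$, and $c_{2k+1}\binom{2k+2}{k+1}=2c_{2k+2}$. Integration over $[0,1]$ therefore gives
$$\pair{\eta^e}{v(\tilde e)}=-2\pi\,\pair{\#_\alpha\eta}e\;.$$
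By (\ref{exp}) and Lemma~\ref{edge}, this is the claim.

Let now $n=2k$ and $x=u$. Form $w$ as in (\ref{lift}) with lifts in $1+\Ll\otimes\Tt$, and put $w'=\diag(w,1)$. Let $Q_t\in M_3(\CC)$ be the projection onto $(\sin t,0,\cos t)$, and let $\varepsilon_{ij}$ be the matrix units. Set
$$e=e_t=w'Q_tw'^{-1}\;,\qquad h=w'(\varepsilon_{13}-\varepsilon_{31})w'^{-1}\;.$$
Then $e_0$ is scalar, $e_{\pi/2}$ represents $\partial_1[u]$, and $\dot e=[h,e]$. The $n$ inner terms of $\bb\psi(h,e,\dots,e)$ cancel in pairs, so
$$\frac d{dt}\psi(e,\dots,e)=(n+1)\,\bb\psi(h,e,\dots,e)=-\imath\,\#_\alpha\eta(\ev h,\ev e,\dots,\ev e)\;.$$
Here $\ev h=u\varepsilon_{13}-u^{-1}\varepsilon_{31}$. Up to a scalar matrix, $\ev e$ equals $\sin t\cos t\,(u\varepsilon_{13}+u^{-1}\varepsilon_{31})$. By cyclicity the derivative is
$$2\imath\,(\sin t\cos t)^{2k+1}\,\#_\alpha\eta(u^{-1},u,\dots,u^{-1},u)\;.$$
The prefactor has integral $\imath(k!)^2/(2k+1)!$ over $[0,\pi/2]$, and $c_{2k}$ times this number is $-2\pi c_{2k+1}$. Lemma~\ref{edge} again gives the claim. \eb

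\begin{cor}\label{weighted}
Let $\eta$ be an $n$-trace with $\alpha$-invariant domain. Suppose that for some $c\ge0$
$$p(\alpha_{t_1}a_1,\dots,\alpha_{t_n}a_n)\le C(a_1,\dots,a_n)\,e^{c\max|t_j|}\;.$$
Then $\#_\alpha\eta$ is an $(n+1)$-trace on the crossed product $L^1_c$ with norm $\int e^{c|t|}\|f(t)\|\,dt$. Its functional on $K_{n+1}(L^1_c)\cong K_{n+1}(A)$ satisfies (\ref{dual}).
\end{cor}

\bew By the Leibniz rule, $\int_{\#_\alpha\eta}X_1df_1\cdots X_{n+1}df_{n+1}$ is given by (\ref{sharp}) with the kernels of the $X_j$ inserted undifferentiated. Let $t_j$ be the argument of $X_j$. The factor involving $\chi$ confines one variable to a bounded set. Hence all variables lie in $[-T,T]$ with $T=C+\sum|t_j|$. By (\ref{basic}) the integrand is at most $Ce^{cT}\prod\|X_j(t_j)\|$. For fixed $t_j$ the remaining integrations run over a set of bounded volume. Scalar parts of the $X_j$ are treated in the same way, with $t_j=0$. This proves the first claim.

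The inclusion $L^1_c\to A$ is an isomorphism in $K$-theory by Bost's theorem \cite{Bost}. As in Lemma~\ref{edge}, the cocycle is also a higher trace on the projective tensor product $\Ll\hat\otimes L^1_c$, which has the same $K$-theory. Its functional can thus be computed on the representatives of Theorem~\ref{reps}, where Theorem~\ref{main} applies. \eb

\section{Higher traces on the $C^*$-crossed product}\label{cstar}

\subsection{Invariant $1$-traces}

\begin{thm}\label{one}
If $\eta$ is an invariant $1$-trace on $B$, then $\#_\alpha\eta$ is a $2$-trace on $A$ with domain $\Aa^\infty$, and it is dual to $\eta$.
\end{thm}

\bew Put $\delta_f(X)=\int\eta(\kappa_X(0,y),\kappa_f(y,0))\,dy$. By (\ref{KSformula}) and invariance,
$$\int_{\#_\alpha\eta}X_1df_1X_2df_2=\delta_{f_1}\big(X_2(\nabla f_2)X_1\big)-\delta_{f_2}\big(X_1(\nabla f_1)X_2\big)\;.$$
It suffices to bound $\delta_f$ for the $C^*$-norm when $f\in\Aa^\infty$. Choose $\rho\in C_c^\infty(\RR)$ of integral one. By invariance,
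$$\delta_f(X)=\iint\eta\big(\kappa_X(x,y),\rho(x)\kappa_f(y,x)\big)\,dx\,dy\;.$$
The second argument is smooth and compactly supported. Expand it on a large square in a Fourier series $\sum\overline{\phi_l(x)}\phi_m(y)\,b_{lm}$, with orthonormal exponentials $\phi_l$. Integration by parts gives $\sum(\|b_{lm}\|+L_F(b_{lm}))<\infty$ for a suitable $F$. Therefore
$$|\delta_f(X)|=\Big|\sum\eta\big(\langle\phi_l,X\phi_m\rangle,b_{lm}\big)\Big|\le\|X\|\,p(F)\sum L_F(b_{lm})\;.$$
Duality follows from Theorems~\ref{reps} and \ref{main}. \eb

\subsection{Two flows}

Put $N_k=4^k$ for $k\ge1$, and let $r_k$ be positive integers. We work inside
$$\prod_kC\big(\Z/N_k\times\TT^2,M_{r_k}(\CC)\big)\;,$$
with unitary coordinates $y_1,y_2$ on $\TT^2$. We call $j\in\Z/N_k$ a site and let $\sigma$ be the shift of the sites. In every component, let $a_1$ equal $y_1$ at site $0$ and let $a_2$ equal $y_2$ at site $N_k/2$. Both vanish at all other sites. There are two cases.

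\medskip\noindent
\emph{Case I.} All $r_k$ equal $1$, and the generators are $a_1,a_2$.

\medskip\noindent
\emph{Case II.} Choose primes $N_k+1<q_k<2N_k+2$; they are distinct. For a nontrivial character $\xi$ of $\mathbb F_{q_k}^\times$, the group $\Gamma=SL_3(\Z)$ acts through $SL_3(\mathbb F_{q_k})$ on the functions $f$ on $\mathbb F_{q_k}^3\setminus\{0\}$ with $f(\lambda z)=\xi(\lambda)f(z)$. These representations have dimension $r_k=q_k^2+q_k+1$. They are irreducible and pairwise inequivalent. Indeed, the kernel of an intertwiner is constant on linearly independent pairs, so it vanishes there by homogeneity. It is then determined by its constant diagonal value, which is zero unless the characters agree. Assign distinct such representations $\pi_{k,j}$ to the $N_k$ sites. The generators are $a_1,a_2$ and the elements $\gamma=(\pi_{k,j}(\gamma))_{k,j}$, for $\gamma$ in a finite symmetric generating set $\Sigma$ of $\Gamma$.

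\medskip

In both cases let $\Bb_0$ be the unital $*$-algebra generated by the $\sigma$-translates of the generators and by the smooth elements with finitely many nonzero components. Let $B_0$ be its closure. We take the suspension flow
$$B=\{b\in C(\RR,B_0):b(s+1)=\sigma^{-1}b(s)\}\;,\qquad(\alpha_tb)(s)=b(s-t)\;.$$
In Case I, $B$ is commutative, unital and separable. Let $\Bb$ consist of the $b\in B$ which map $[0,1]$ into a finite dimensional subspace of $\Bb_0$. It is a dense invariant subalgebra. For positive weights $\lambda_k$ define
\begin{equation}\label{etaex}
\eta(b_0,b_1,b_2)=\sum_k\lambda_k\sum_{j\in\Z/N_k}\int_0^1ds\int_{\TT^2}\Tr\big(b_0\,db_1\wedge db_2\big)(s,k,j)\;,
\end{equation}
where $d$ is the exterior derivative of $\TT^2$.

\begin{lem}\label{growth}
The sum (\ref{etaex}) has finitely many nonzero terms and defines an invariant, locally bounded $2$-trace. With $C$ depending on $b_1,b_2$,
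$$p(\alpha_{t_1}b_1,\alpha_{t_2}b_2)\le C\max\big(\{1\}\cup\{\lambda_kr_k:N_k\le2|t_1-t_2|+C\}\big)\;.$$
\end{lem}

\bew There is an $R$ with the following property for $k>R$ and $s\in[0,1]$. The derivatives of $b_1(s),b_2(s)$ in the first direction are supported within $R$ sites of $0$, and those in the second direction within $R$ sites of $N_k/2$. They are uniformly bounded. So a component $k>R$ contributes to $\int_\eta X_1d(\alpha_{t_1}b_1)X_2d(\alpha_{t_2}b_2)$ only if $t_1-t_2$ lies within $2R+2$ of $N_k/2+N_k\Z$. It then contributes at most $C\lambda_kr_k\|X_1\|\|X_2\|$. The progressions $N_k/2+N_k\Z$ are pairwise disjoint, so at most $4R+5$ such components contribute. The cocycle property follows from Stokes' theorem on each torus, and invariance is clear. \eb

Green's theorem \cite{Gre} gives $A\cong(B_0\rtimes_\sigma\Z)\otimes\K$, compatibly with invariant ideals. We regard $B_0\rtimes_\sigma\Z$ as a corner of $A$ and denote its canonical unitary by $U$. The $k$-th component yields direct summands
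$$B^{(k)}=C(\RR/N_k\Z)\otimes C(\TT^2,M_{r_k}(\CC))\;,\qquad A^{(k)}\cong C(\TT^3)\otimes\K\;,$$
where the third coordinate is $y_3=U^{N_k}$. Fix a projection $e\in M_2(C(\TT^2))$ of rank one and Chern number one, and put
$$x_k=[y_3e+1-e]-[y_3]\in K_1(A^{(k)})\subset K_1(A)\;.$$
This is the external product of $[e]-[1]$ with the generator $[y_3]$ of $K_1(C(\RR/N_k\Z)\rtimes\RR)$. The isomorphism $\partial_1$ maps this generator to $\pm[1]$, and it commutes with external products. Hence $\partial_1x_k=\pm([e]-[1])$ and
\begin{equation}\label{value}
|\pair\eta{\partial_1x_k}|=N_k\lambda_k\;.
\end{equation}
We now bound $\pair\zeta{x_k}$ for an arbitrary higher trace $\zeta$ on $A$. Its domain contains only approximations of the generators, so the bounds must survive a perturbation whose size does not depend on $k$.

\subsection{The obstruction in degree three}

The map $(y_3e+1-e)\diag(\bar y_3,1):\TT^3\to SU(2)$ represents $x_k$. By the Oka-Grauert principle \cite{Gra}, it is homotopic to the restriction of a holomorphic map $W:(\CC^\times)^3\to SL_2(\CC)$, which we fix. Sums over $\nu$ below run over the permutations of $\{1,2,3\}$.

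\begin{lem}\label{top}
Let $\zeta$ be a $3$-trace on $A$ with closed domain $\Dd$. Let $E\in\Dd$ be an idempotent such that $\Cc=E\Dd E$ is commutative, and let $w_1,w_2,w_3$ be invertible in $\Cc$. Put
$$\omega=\sum_\nu\sgn(\nu)\,dw_{\nu1}dw_{\nu2}dw_{\nu3}\;,\qquad\Lambda=\int_\zeta(w_1w_2w_3)^{-1}\omega\;.$$
{\rm(a)} $\pair\zeta{W(w_1,w_2,w_3)+1-E}=c_W\Lambda$, where $c_W$ depends only on $W$.

\noindent
{\rm(b)} For $g_1,g_2,g_3\in EAE$,
$$\sum_\nu\sgn(\nu)\int_\zeta g_1dw_{\nu1}\,g_2dw_{\nu2}\,g_3dw_{\nu3}=\int_\zeta g_1g_2g_3\,\omega\;.$$
\end{lem}

\bew (a) For a commutative unital algebra, antisymmetrisation maps K\"ahler $3$-forms modulo exact forms to $HC_3$. For a smooth algebra it is the inclusion of the first summand of $HC_3=\Omega^3/d\Omega^2\oplus H^1_{dR}$ \cite[\S2.3 and Theorem 3.4.12]{Lod}. Now $H^1_{dR}(SL_2)=0$. Hence the cyclic cycle which defines the pairing (\ref{pairing}) with the tautological element of $SL_2(\CC[SL_2])$ is homologous to the antisymmetrisation of a fixed algebraic $3$-form $\mu$.

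Laurent series define a homomorphism $f\mapsto f(w_1,w_2,w_3)$ from $\mathcal O((\CC^\times)^3)$ to $\Cc$. By the Leibniz inequality it is continuous for the norm and for a suitable $L_F$. Pull $\zeta$ back along it and put
$$Z(f_0\,df_1\wedge df_2\wedge df_3)=\sum_\nu\sgn(\nu)\,\zeta(f_0,f_{\nu1},f_{\nu2},f_{\nu3})\;.$$
Then $Z$ vanishes on exact forms, and the pairing in (a) is $Z(W^*\mu)$. Modulo exact forms, a Laurent polynomial $3$-form is its residue times $dz_1\wedge dz_2\wedge dz_3/z_1z_2z_3$. So $Z=\Lambda\operatorname{Res}$ on these forms, and by continuity on all forms. Take $c_W=\operatorname{Res}W^*\mu$.

(b) By continuity we may assume $g_j\in\Cc$. Embed the universal $3$-forms over $\Cc^+$ as an ideal of the commutative algebra $(\Cc^+)^{\otimes4}$. Write $f^{(0)},\dots,f^{(3)}$ for the four copies of $f$, and $\Delta_jf=f^{(j)}-f^{(j-1)}$. Then $\omega=\det(\Delta_jw_i)$. Fix $j$ and add the other columns to column $j$, whose entries become $w_i^{(3)}-w_i^{(0)}$. Expansion along this column gives
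$$\Delta_jg\cdot\omega=\sum_i\pm\big(w_i^{(3)}-w_i^{(0)}\big)\,\Delta_jg\cdot m_{ij}\;,$$
where the $m_{ij}$ are the minors. Each $\Delta_jg\cdot m_{ij}$ is a $3$-form. So the right side is a sum of commutators of $3$-forms with the $w_i$, and it remains one after multiplication by any element of $(\Cc^+)^{\otimes4}$. Since $\int_\zeta$ vanishes on commutators, a factor $g$ may be moved across the $j$-th differential. \eb

\begin{thm}\label{three}
In Case I, every $3$-trace $\zeta$ on $A$ satisfies
$$\sum_kN_k^{-1}|\pair\zeta{x_k}|<\infty\;.$$
For $\lambda_k=1$, the $2$-trace (\ref{etaex}) satisfies the hypotheses of \cite{KS} and has no dual $3$-trace on $A$.
\end{thm}

\bew Let $\Dd$ be the closed domain of $\zeta$. Put $a_3=U$ and $P_i=a_i^*a_i=a_ia_i^*$. Fix a small $\epsilon>0$. Choose idempotents $P_i'\in\Dd$ and elements $a_i'\in P_i'\Dd P_i'$ within $\epsilon$ of $P_i$ and $a_i$. Let $b_i'$ be the inverse of $a_i'$ in $P_i'\Dd P_i'$. These choices, and the constants $C$ below, do not depend on $k$. Put
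$$\mu_k=\max_\nu\ \sup\Big\{\Big|\int_\zeta X_1da'_{\nu1}X_2da'_{\nu2}X_3da'_{\nu3}\Big|\;:\;X_j\in A^{(k)},\ \|X_j\|\le1\Big\}\;.$$

We first show that $\sum\mu_k<\infty$. Fix $\nu$, and take contractions $X_{jk}\in A^{(k)}$, for finitely many $k$, which make the integrals nonnegative. Insert the contractions $X_j=\sum_kz_{jk}X_{jk}$, where the $z_{1k},z_{2k}$ are independent uniform phases and $z_{3k}=\overline{z_{1k}z_{2k}}$. Averaging leaves only the terms with three equal indices $k$. Their sum is therefore at most $p(a'_{\nu1},a'_{\nu2},a'_{\nu3})$.

It remains to prove $|\pair\zeta{x_k}|\le CN_k\mu_k$. The components of $P_1,P_2,P_3$ in $A^{(k)}$ have ranks $1,1,N_k$. Let $E^0$ be a diagonal matrix unit of $M_{N_k}(C(\TT^3))\subset A^{(k)}$. Let $s_i^0$ be a row of matrix units such that $s_i^{0*}s_i^0=E^0\otimes1$ and $s_i^0s_i^{0*}$ is the $k$-th component of $P_i$. Choose an idempotent $E\in\Dd$ within $\epsilon$ of $E^0$. It is similar to $E^0$, so $E\in A^{(k)}$ and $EAE=C(\TT^3)E$. Put $\Cc=E\Dd E$.

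Approximate $s_i^0$ by a row $s_i$ over $P_i'\Dd E$, and $s_i^{0*}$ by a column $t_i$ over $E\Dd P_i'$, both within $C\epsilon$. After replacing $t_i$ by $(t_is_i)^{-1}t_i$ we have $t_is_i=E\otimes1$. By comparison of ranks, $s_it_i$ is then the $k$-th component of $P_i'$. The matrix $M_i=t_ia_i's_i$ over $\Cc$ lies within $C\epsilon$ of the unitary $s_i^{0*}a_is_i^0$, whose determinant is $\pm y_i$. Hence $w_i=\det M_i$ is an invertible function homotopic to $y_i$. By Lemma~\ref{top}(a), $\pair\zeta{x_k}=c_W\Lambda$.

We have no control over the differentials of $E,s_i,t_i$, and we remove them by averaging. Let $\mathfrak m$ be an invariant mean on the abelian group $C(\TT^3,\TT)^3\subset(EAE)^3$. For $\omega_j$ in the $\Cc$-bimodule $\mathcal M=E\,\Omega^1(\Dd^+)E$ put
$$\Phi(\omega_1,\omega_2,\omega_3)=\mathfrak m_g\int_\zeta g_1\omega_1g_1^{-1}\;g_2\omega_2g_2^{-1}\;g_3\omega_3g_3^{-1}\;.$$
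The function being averaged is bounded because $\zeta$ is a $3$-trace. Unitaries span $C(\TT^3)$, so $\Phi$ vanishes if one argument lies in $[\Cc,\mathcal M]$. Let $\delta:\Cc\to\mathcal M$ be the derivation $\delta f=E\,df\,E$. Lemma~\ref{top}(b) gives
$$\Lambda=\sum_\nu\sgn(\nu)\,\Phi\big(w_{\nu1}^{-1}\delta w_{\nu1},\,w_{\nu2}^{-1}\delta w_{\nu2},\,w_{\nu3}^{-1}\delta w_{\nu3}\big)\;.$$
Put $\theta_i=E\,dt_i\,s_i=-t_i\,ds_i\,E$. From $a_i's_i=s_iM_i$ and $t_ia_i'=M_it_i$ we get
$$\delta M_i=t_i\,da_i'\,s_i+[\theta_i,M_i]\;,\qquad M_i^{-1}t_i=t_ib_i'\;.$$
The bimodule $\mathcal M/[\Cc,\mathcal M]$ is symmetric. In it, Jacobi's formula yields
$$w_i^{-1}\delta w_i=\Tr(M_i^{-1}\delta M_i)=\sum_lt_{il}\,b_i'\,da_i'\,s_{il}\;.$$
For $i=1,2,3$ these sums have $1$, $1$ and $N_k$ terms. Their coefficients lie in $A^{(k)}$ and have norm at most $C$. Hence $|\Lambda|\le CN_k\mu_k$, which proves the first assertion.

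Let $\lambda_k=1$. Lemma~\ref{growth} gives (\ref{unif}). The closed subalgebra of $B\otimes\bigwedge\CC^2$ generated by $\Bb$ and $d\Bb$ provides an invariant cycle as in \cite{KS}. By (\ref{value}), a dual $3$-trace would make every term of the series equal to $1/2\pi$. \eb

\subsection{The obstruction in all degrees}

The last proof uses Kazhdan projections to isolate finite dimensional representations, as in \cite{Was}. What matters here is that their spectral gap is uniform, so that they all survive one fixed perturbation of the generators.

\begin{thm}\label{all}
In Case II, let $\zeta$ be a higher trace on $A$ of any odd degree $m$. Then
$$\limsup_kN_k^{-1}\log|\pair\zeta{x_k}|\le0\;.$$
If its domain is a $*$-algebra, then $|\pair\zeta{x_k}|$ is bounded by a polynomial in $N_k$.

Let $\beta:[0,\infty)\to[1,\infty)$ be nondecreasing and $\lambda_k=\beta(N_k/4)/r_k$. Then (\ref{etaex}) is an invariant $2$-trace with $p(\alpha_{t_1}b_1,\alpha_{t_2}b_2)\le C(b_1,b_2)\,\beta(|t_1-t_2|)$.
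\begin{itemize}
\item[{\rm(a)}] If $\beta(t)=e^{ct}$ with $c>0$, it has no dual higher trace on $A$.
\item[{\rm(b)}] If $\beta$ is not polynomially bounded, it has no dual higher trace on $A$ whose domain is a $*$-algebra.
\end{itemize}
\end{thm}

\bew Fix $k$, and write $N=N_k$, $r=r_k$ and $h=N/2$. We work in $M_r(A)$, into which $A$ is embedded diagonally. The group $\Gamma$ has property (T) \cite{BHV}. So there is a $\varrho\in(0,1)$, depending only on $\Sigma$, such that the spectrum of
$$H_j=\frac1{|\Sigma|}\sum_{\gamma\in\Sigma}\overline{\pi_{k,j}(\gamma)}\otimes\gamma$$
lies in $[-1,1-\varrho]\cup\{1\}$. Let $E_j$ be the spectral projection at $1$. By Schur's lemma it vanishes at every site of every component except $(k,j)$. There it projects onto the vector $\sum_le_l\otimes e_l$. Thus $E_j$ has rank one in $M_r(A^{(k)})$, and
$$UE_jU^*=E_{j+1}\;,\quad a_1E_0=y_1E_0\;,\quad a_2E_h=y_2E_h\;,\quad U^NE_0=y_3E_0\;.$$

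Replace the domain of $\zeta$ by its closed domain $\Dd$, and define $L_F$ starting from $\Dd$, so that (\ref{inv}) holds. Let $\epsilon$ be small. Choose a finite set $F\subset\Dd$ of elements $\gamma',a_i',a_i'',U',U''$ within $\epsilon$ of $\gamma,a_i,a_i^*,U,U^*$. The set $F$ does not depend on $k$, and the constants $C$ below do not depend on $k$, $j$ or $\epsilon$.

Define $H_j'$ with $\gamma'$ in place of $\gamma$. Then $\|H_j'-H_j\|\le\epsilon$ and $L_F(H_j')\le1$. Its Riesz idempotent $E_j'$ for the circle $|z-1|=\varrho/2$ satisfies
$$\|E_j'-E_j\|\le C\epsilon\;,\qquad L_F(E_j')\le C\;.$$
In particular $E_j'=g_jE_jg_j^{-1}$ with $g_j\in M_r(A^+)$ and $\|g_j^{\pm1}-1\|\le C\epsilon$. So $E_j'$ also lies in $M_r(A^{(k)})$ and has rank one. Put
$$V_j=E_{j+1}'U'E_j'\;,\qquad V_j^-=(1-E_j'+E_j'U''V_j)^{-1}E_j'U''E_{j+1}'\;.$$
These elements have norm at most $1+C\epsilon$, and $L_F$ is at most $C$ on them. Because the ranks are one,
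$$V_j=\phi_j\,g_{j+1}UE_jg_j^{-1}\;,\qquad V_j^-V_j=E_j'\;,\qquad V_jV_j^-=E_{j+1}'\;,$$
with $\phi_j\in C(\TT^3)$ and $|\phi_j-1|\le C\epsilon$. In the commutative algebra $E_0'M_r(A)E_0'=C(\TT^3)E_0'$ consider
$$w_1=E_0'a_1'E_0'\;,\qquad w_2=V_0^-\cdots V_{h-1}^-\,a_2'\,V_{h-1}\cdots V_0\;,\qquad w_3=V_{N-1}\cdots V_0\;.$$
Define $w_1^-,w_2^-$ in the same way with $a_1'',a_2''$, and put $w_3^-=V_0^-\cdots V_{N-1}^-$. The factors $\phi_j$ cancel in $w_2$ and $w_2^-$. Hence, for $i=1,2$, the functions $w_i,w_i^-$ lie within $C\epsilon$ of $y_i,\bar y_i$. The function $w_3=y_3\prod_j\phi_j$ is homotopic to $y_3$ and has inverse $w_3^-$. By the Leibniz inequality, the norm and $L_F$ are bounded on all six elements by
$$R=CNe^{C\epsilon N}\;.$$

Fix a matrix polynomial in $y_1,\bar y_1,y_2,\bar y_2$ within $1/10$ of $e$. Substitute $w_1,w_1^-,w_2,w_2^-$ in it, and let $e'$ be the Riesz idempotent of the result for the circle $|z-1|=1/2$. Then $e'$ is homotopic to $eE_0'$, and $\|e'\|\le C$ and $L_F(e')\le CR$. The element $w_3e'+1-e'$ represents $[y_3e+1-e]$ and has inverse $w_3^-e'+1-e'$. The norm and $L_F$ are at most $CR^2$ on both. The class $[y_3]$ is treated in the same way, with $\diag(1,0)$ in place of $e$. Now (\ref{basic}) gives
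$$|\pair\zeta{x_k}|\le C_m\,p(F)\,r^mR^{2m+2}\;.$$
Since $r_k=O(N_k^2)$, the limit superior is at most $(2m+2)C\epsilon$. As $\epsilon$ is arbitrary, the first assertion follows.

If the domain is a $*$-algebra, so is $\Dd$. Take $F=F^*$ and replace $H_j'$ by its selfadjoint part, so that the $E_j'$ are projections. Replace $V_j$ by the partial isometry $V_j(1-E_j'+V_j^*V_j)^{-1/2}$, and $V_j^-$ by its adjoint. They have norm one, and $L_F$ is still at most $C$ on them by Cauchy's formula. We may then take $R=CN$, which gives the polynomial bound.

Finally, the growth estimate for $\eta$ follows from Lemma~\ref{growth}. By (\ref{value}), a dual higher trace would satisfy $|\pair\zeta{x_k}|=N_k\beta(N_k/4)/(2\pi r_k)$. In case (a) this grows exponentially in $N_k$. In case (b) it is not polynomially bounded, because $\beta$ is monotone and $N_{k+1}=4N_k$. \eb

\appendix

\section{A polynomial loop of winding number one}

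We prove Lemma~\ref{loop}. The construction rests on a telescoping decomposition of a projection of rank one, an idea familiar from the theory of commutators in operator ideals \cite{PT}.

Put $h=\diag(1,-\frac12,-\frac12)$. The matrices of square zero span $\mathfrak{sl}_3(\CC)$, so we can choose a basis $n_1,\dots,n_8$ among them. By the inverse function theorem, for small complex $s$,
$$e^{sh}=\prod_{j=1}^8\big(1+z_j(s)n_j\big)\;,\qquad z_j(s)=O(s)\;,\qquad\sum_jz_j(s)n_j=sh+O(s^2)\;.$$
Put $g_s(t)=\prod_j(1+tz_j(s)n_j)$. This matrix has determinant one, and $g_s(1)=e^{sh}$. Both $g_s(t)$ and its inverse are polynomials in $t$ of degree at most $8$, and $g_s(t)^{\pm1}=1\pm tsh+O(s^2)$ coefficientwise.

Take $s=2\pi\imath/M$ with $M$ a large integer. We work on $\ell^2$ of the rooted binary tree. To a vertex of depth $l$ attach the block $g_{2^{-l}s}(t)$, acting on this vertex and its two children. Let $v_0(t)$ be the direct sum of the blocks of even depth. Let $v_1(t)$ be the direct sum of those of odd depth, extended by $1$ at the root. Let $H_0,H_1$ be the corresponding direct sums of the blocks $2^{-l}h$. Since $\sum_l2^l4^{-l}<\infty$, the diagonal operators $H_0,H_1$ are Hilbert-Schmidt, and
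$$v_i^{\pm1}\in1\pm tsH_i+\Ll[t]\;.$$
At a vertex of depth $l\ge1$ the entries of $H_0$ and $H_1$ add up to $2^{-l}-\frac12\,2^{-(l-1)}=0$. So $H_0+H_1$ is the projection $P$ onto the root. Hence $u=v_0v_1$ and its inverse lie in $1+\Ll[t]$, and $u(0)=1$ and $u(1)=e^{sP}$.

Conjugation by $v_1$ gives $\Tr(u^{-1}\dot u)=\Tr(v_0^{-1}\dot v_0+\dot v_1v_1^{-1})$. The operators $v_0^{-1}\dot v_0-sH_0$ and $\dot v_1v_1^{-1}-sH_1$ are trace class direct sums of traceless blocks. Therefore $\Tr(u^{-1}\dot u)=s\Tr P=s$, and $v=u^M$ has the required properties. \eb

\end{document}
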